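\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Excess Charge in Time-Dependent Hartree--Fock Theory]{Unbounded Excess Charge and Asymptotic Neutrality in Time-Dependent Hartree--Fock Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ionization conjecture, which Solovej proved for Hartree--Fock ground states, is false for the Hartree--Fock dynamics. For every large $Z$, a nucleus of charge $Z$ can keep $Z+c\log Z$ electrons forever. The examples are stationary, spherically symmetric Slater determinants with negative orbital energies, in which the extra electrons are bound by the exchange term.

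We also prove that neutrality survives to leading order. For every spherically symmetric initial state, of any mass and energy, the long-time average of the number of electrons in any ball is at most $Z+CZ^{7/9}$. The previous bound, due to Lenzmann and Lewin, was $2Z+1$. The proof rests on a virial inequality whose weight depends on the tail of the solution. Finally, without any symmetry, we obtain the sharp time-averaged bound on the local kinetic energy in Hartree theory.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The ionization conjecture says that a nucleus of charge $Z$ binds at most $Z+C$ electrons. Its meaning depends on what one calls binding. Usually one asks for a ground state. Lenzmann and Lewin \cite{LL} proposed instead to count the electrons that stay near the nucleus under the time evolution, starting from an arbitrary state. In this paper we show that, in Hartree--Fock theory, the two counts differ by an unbounded amount. For spherically symmetric states we show that they still agree to leading order.

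A Hartree--Fock state of electrons with spin $1/2$ is an operator $\gamma$ on $L^2(\R^3;\C^2)$ with
\begin{equation}\label{eq:states}
0\leq\gamma\leq1,\qquad \tr(1-\Delta)\gamma<\infty .
\end{equation}
The number of electrons is $N=\tr\gamma$, and projections correspond to Slater determinants. We write $\rho_\gamma$ for the density and $|\gamma(x,x')|$ for the Hilbert--Schmidt norm of the $2\times2$ matrix $\gamma(x,x')$. The time-dependent Hartree--Fock equation is
\begin{equation}\label{eq:HF}
i\partial_t\gamma=[H_\gamma,\gamma],\qquad H_\gamma=-\Delta-\frac{Z}{|x|}+\rho_\gamma*\frac1{|x|}-X_\gamma ,
\end{equation}
where the exchange operator $X_\gamma$ has the kernel $\gamma(x,x')/|x-x'|$. Each initial datum satisfying \eqref{eq:states} has a unique global solution, which is continuous and bounded in the energy space \cite{Chadam,BDF}. The flow conserves $N$ and the energy
\[
\cE_Z(\gamma)=\tr(-\Delta)\gamma-Z\int\frac{\rho_\gamma(x)}{|x|}\,dx+\frac12\iint\frac{\rho_\gamma(x)\rho_\gamma(x')-|\gamma(x,x')|^2}{|x-x'|}\,dx\,dx'.
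\]
We call $\gamma$ \emph{radial} if $\gamma(\mathcal Rx,\mathcal Rx')=\gamma(x,x')$ for all $\mathcal R\in SO(3)$. This is the symmetry of closed-shell atoms. It allows orbitals of every angular momentum, and it is preserved by the flow.

Let us recall what is known about ground states. For the Schr\"odinger Hamiltonian, Lieb \cite{Lieb84} proved that $N<2Z+1$. Asymptotic neutrality, $N\leq Z+o(Z)$, is due to Lieb, Sigal, Simon and Thirring \cite{LSST}, and the error was reduced to $O(Z^{5/7})$ in \cite{FS,SSS}. A recent preprint \cite{OpenAI} obtains $N\leq Z+C$ for strictly bound ground states. In Hartree--Fock theory, minimizers exist for $N<Z+1$ \cite{LS}, and Solovej \cite{Solovej} proved that there are none for $N>Z+C$.

All these upper bounds use the variational characterization of the state, and much less is known without it. The Hartree--Fock equation has infinitely many excited states when $N<Z+1$ \cite{Lions,Lewin}. Lenzmann and Lewin \cite[Thm.~2]{LL} showed that every solution of \eqref{eq:HF} satisfies
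\begin{equation}\label{eq:LL}
\limsup_{T\to\infty}\frac1T\int_0^Tdt\int_{|x|\leq r}\rho_{\gamma(t)}(x)\,dx\leq 4Z+1\qquad\text{for all }r>0,
\end{equation}
with $2Z+1$ on the right side for radial solutions. Chen and Siedentop \cite{CS} obtained the bounds $4Z$ and $2Z$ for the Vlasov and Thomas--Fermi dynamics. It is also proved in \cite{LL} that the Schr\"odinger Hamiltonian has no eigenvalue at all when $N\geq4Z+1$.

The general expectation has been that excited states and time-dependent solutions cannot hold appreciably more electrons than ground states. See the comment after Theorem~3 in \cite{LL}, and \cite[Conj.~7, 9 and 10]{Nam}. Those conjectures are stated for the Schr\"odinger and Hartree models. In view of Solovej's theorem, their Hartree--Fock counterpart is the following.

\begin{conjecture}[Dynamical ionization conjecture]\label{conj}
The bound \eqref{eq:LL} holds with $4Z+1$ replaced by $Z+C$, for a universal constant $C$.
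\end{conjecture}

Our first result is that this fails, already for stationary solutions.

\begin{theorem}[Unbounded excess charge]\label{thm:lower}
There are constants $c,Z_0>0$ with the following property. Let $Z\geq Z_0$, and let $N$ be an even integer such that
\[
Z\leq N\leq Z+c\log Z .
\]
Then there are infinitely many radial projections $\gamma$ of rank $N$, satisfying \eqref{eq:states}, whose range is spanned by eigenfunctions of $H_\gamma$ with negative eigenvalues. They are stationary solutions of \eqref{eq:HF}. In particular, Conjecture~\ref{conj} is false.
\end{theorem}

Thus Solovej's theorem does not extend from minimizers to critical points. Our second result says that, in the same symmetry class, the excess charge is of lower order for all solutions.

\begin{theorem}[Dynamical asymptotic neutrality]\label{thm:upper}
There is a universal constant $C$ with the following property. Let $Z\geq1$, and let $\gamma(t)$ be the solution of \eqref{eq:HF} with an arbitrary radial initial datum satisfying \eqref{eq:states}. Then, for every $r>0$,
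\begin{equation}\label{eq:upper}
\lim_{T\to\infty}\frac1T\int_0^T\left(\int_{|x|\leq r}\rho_{\gamma(t)}(x)\,dx-Z-CZ^{7/9}\right)_+dt=0 .
\end{equation}
In particular, radial stationary or time-periodic solutions have $N\leq Z+CZ^{7/9}$.
\end{theorem}

Let $N_{\rm rad}(Z)$ be the best constant in \eqref{eq:LL} for radial solutions. The two theorems give, for large $Z$,
\[
c\log Z\ \leq\ N_{\rm rad}(Z)-Z\ \leq\ CZ^{7/9}.
\]
We do not expect either rate to be optimal, and we do not know whether Theorem~\ref{thm:upper} holds without symmetry. Theorem~\ref{thm:lower} does not decide the corresponding conjecture for the Schr\"odinger Hamiltonian, where such highly excited configurations are expected to be resonances.

\subsection*{Strategy of the Proofs}
An electron at the surface of an ion of radius $R$ has electrostatic energy $(N-Z)/R$. It can only have negative energy if its exchange hole compensates for this. The hole carries one unit of charge, so it must be concentrated close to the electron. For a closed shell of angular momentum $\ell$ lying in a layer of relative thickness $d$, the potential of the hole is of order $R^{-1}\log\min(\ell,1/d)$. We therefore look for a state whose outer shell is thin.

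We use two highly excited shells of opposite spins. The first contains almost all the electrons, and screens the nucleus up to a sharp edge. The second contains about $\sqrt Z$ electrons and has a slightly higher energy. Its electrons cross the deep potential inside the first shell very quickly, and spend most of their time in a thin layer just outside the edge. We construct solutions with prescribed numbers of nodes by Schauder's theorem, a method that goes back to Wolkowisky \cite{Wolk} for the Hartree equations. Since $N>Z$, we have to allow partial occupation at first. An analysis of the limit of many nodes then shows that both shells are full.

The bound \eqref{eq:LL} comes from the virial identity for the vector field $|x|x$. That identity averages the force over all electrons. A typical electron has half of the others below it, which explains the value $2Z$. To reach $Z$ we test the force on the outermost electrons only. We divide the vector field by the mass $m(t,r)$ outside the sphere of radius $r$, so that the weight is spread evenly over the values of $\log m$. Weights that depend on the solution are familiar from interaction Morawetz estimates \cite{CKSTT,PV}, where the dependence on the density is linear.

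The main difficulty is that exchange changes the force at leading order. In a layer thinner than the distance between electrons, it can cancel the local field of the layer, and then even the top of the layer feels only the charge $N/2$. Nothing bounds the radius at which such a layer may occur. We therefore follow the tail of the density until it is well separated from the layer. At radius $r$ this means going down to masses of size $e^{-\sqrt{br}}$, where $b=Z^{7/9}$. To stop the weight at this level, we add to the system a fictitious stationary orbital with exactly this tail. The force that holds this orbital in place cancels the leading cutoff error, which would otherwise accumulate over infinitely many length scales.

Theorem~\ref{thm:lower} is proved in Sections~\ref{sec:shells} and~\ref{sec:lower}, and Theorem~\ref{thm:upper} in Sections~\ref{sec:virial} and~\ref{sec:upper}. The two parts are independent. The letters $c,C$ denote positive universal constants.

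\subsection*{Extension: The Local Kinetic Energy}
One of our lemmas also bounds the time-averaged local kinetic energy of every solution, radial or not. In Hartree theory the bound is sharp, and it is the time-averaged form of the kinetic part of \cite[Conj.~2]{LL}. See Theorem~\ref{thm:kinetic} in Section~\ref{sec:kinetic}.

\section{Closed Shells and the Exchange Hole}\label{sec:shells}

Let $\ell\geq3$ and $M=2\ell+1$. With $P_\ell$ the Legendre polynomials, we set
\[
c_i:=\frac M2\int_{-1}^1P_\ell(t)^2P_{2i}(t)\,dt=\frac{2\ell+1}{2\ell+2i+1}\,\frac{a_i^2\,a_{\ell-i}}{a_{\ell+i}},\qquad a_i=4^{-i}\binom{2i}{i},
\]
for $0\leq i\leq\ell$. The second expression is Adams' formula \cite{Adams}. The sequence $a_i$ decreases and is comparable to $(i+1)^{-1/2}$. Evaluating also the Legendre expansion of $P_\ell^2$ at $t=1$, we find
\begin{equation}\label{eq:ci}
c_0=1,\qquad\sum_{i=0}^\ell(4i+1)c_i=M,\qquad c_i\geq\frac c{i+1},\qquad\sum_{i=0}^\ell c_i\leq C\log M .
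\end{equation}
Define
\[
w(t)=\sum_{i=0}^\ell c_it^{2i+1}\quad(t\leq1),\qquad w(t)=\sum_{i=0}^\ell c_it^{-2i}\quad(t\geq1).
\]
Consider the shell made of the $M$ orbitals $|x|^{-1}v(|x|)Y_{\ell m}(x/|x|)$, all with the same spin, where $v$ is real and normalized in $L^2(0,\infty)$. By the addition theorem and the multipole expansion of $|x-x'|^{-1}$, the exchange operator of the shell acts on each of these orbitals as multiplication by
\[
\frac1r\int_0^\infty w(r/s)\,v(s)^2\,ds,\qquad r=|x| .
\]

We now take two such shells, with parameters $\ell_j,M_j,w_j,v_j$ for $j=1,2$, and with opposite spins. There is then no exchange between them. We put
\[
g_{jk}(t)=M_k\min(1,t)-\delta_{jk}w_j(t).
\]
By \eqref{eq:ci} we have $\sum(2i+1)c_i\leq1+\frac35(M-1)$ and $\sum2ic_i\leq M/2$. Hence $g_{jk}(0)=0$ and
\begin{equation}\label{eq:g}
0\leq g_{jk}\leq M_k,\qquad 0\leq g_{jk}'(t)\leq M_k\min(1,t^{-3}),\qquad g_{jk}'\geq\frac{M_k}3\ \text{ on }(0,1).
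\end{equation}
The derivative $g'_{jk}$ is continuous except at $t=1$. Given two densities $\rho_1,\rho_2$ on $(0,\infty)$ and $h>0$, we introduce
\begin{equation}\label{eq:Hj}
\begin{gathered}
Z_j(r)=Z-\sum_{k=1}^2\int_0^\infty g_{jk}(r/s)\,\rho_k(s)\,ds,\\
H_j=-h^2\frac{d^2}{dr^2}+\frac{h^2\ell_j(\ell_j+1)}{r^2}-\frac{Z_j(r)}r ,
\end{gathered}
\end{equation}
where $H_j$ has the form domain $H^1_0(0,\infty)$. Suppose that
\begin{equation}\label{eq:system}
H_j\varphi_j=e_j\varphi_j,\qquad \rho_j=\varphi_j^2,\qquad\int_0^\infty\varphi_j^2=1\qquad(j=1,2).
\end{equation}
Then the shells with $v_j(r)=h\varphi_j(h^2r)$ define a radial projection $\gamma$ of rank $M_1+M_2$. Its orbitals are eigenfunctions of $H_\gamma$ with the eigenvalues $h^2e_j$.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $Z$ be large and let $N$ be even, with $Z\leq N\leq Z+\log Z$. We take $M_2$ odd with $\sqrt Z\leq M_2<\sqrt Z+2$, and we set
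\[
M_1=N-M_2,\qquad A_1=\sqrt Z,\qquad A_2=\sqrt Z+1,\qquad\eps=Z^{-2}.
\]
We look for a solution of \eqref{eq:system} in which $\varphi_j$ has $n_j=\lfloor A_j/(\pi h)\rfloor$ zeros. We will let $h\to0$ with $Z$ fixed.

\subsection*{Step 1. A Relaxed Problem}
Let $\mathcal C\subset L^1\times L^1$ be the set of pairs $(\rho_1,\rho_2)$ with $\rho_j\geq0$ and $\int\rho_j\leq1$. For such a pair, let $e_j\leq0$ be the $(n_j+1)$-th min-max value of $H_j$. If $e_j<0$, it is a simple eigenvalue, and the normalized eigenfunction $\varphi_j$ has $n_j$ zeros in $(0,\infty)$. Fix a continuous function $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,-2\eps]$ and $0$ on $[-\eps,\infty)$. We consider the map
\[
(\rho_1,\rho_2)\mapsto(\nu_1\varphi_1^2,\nu_2\varphi_2^2),\qquad \nu_j=\chi(e_j)\min\left(1,\frac{13}{\int_0^\infty\varphi_j^2\,r^{-1}dr}\right),
\]
where the $j$-th component is zero if $e_j\geq-\eps$.

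This map sends $\mathcal C$ to itself. It is continuous, because $Z_j\in L^\infty$ depends continuously on $(\rho_1,\rho_2)$ and the eigenvalues are simple. Its image is relatively compact, because eigenfunctions with $e_j\leq-\eps$ are bounded in $H^1$ and have uniform exponential decay. By Schauder's theorem there is a fixed point, which we label with a superscript $h$.

For small $h$ we have $\nu_j^h>0$. Indeed, if $\rho_j^h=0$, then $Z_j^h\geq Z-M_1\geq1$. Comparison with hydrogen then gives
\[
e_j^h\leq-\frac1{4h^2(n_j+\ell_j+1)^2}=-\frac{\pi^2}{4A_j^2}+o(1)<-2\eps,
\]
so that $\nu_j^h>0$, a contradiction. Therefore $e_j^h<-\eps$. Since $Z_j^h\leq Z$, the same comparison shows that $e_j^h$ is bounded below as $h\to0$. Finally, $\int\rho_k^h\,r^{-1}dr\leq13$, so \eqref{eq:g} gives
\begin{equation}\label{eq:Lip}
Z_j^h(0)=Z,\qquad -13N\leq(Z_j^h)'\leq0 .
\end{equation}
We have to prove that $\nu_1^h=\nu_2^h=1$ along a sequence $h\to0$.

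\subsection*{Step 2. The Limit of Many Nodes}
Along a sequence $h\to0$, we may assume that $e_j^h\to e_j\leq-\eps$, that $\nu_j^h\to\nu_j$, and that $Z_j^h\to Z_j$ locally uniformly. We may also assume that $(\varphi_j^h)^2dr$ converges vaguely to a measure $\omega_j$ on $[0,\infty)$. The function
\[
K_j(r):=Z_j(r)+e_jr
\]
decreases strictly from $Z$ to $-\infty$. We call $r_j$ its zero, and we write $p_j=\sqrt{K_j/r}$ on $(0,r_j)$.

\begin{lemma}[The classical limit]\label{lem:limit}
The measure $\omega_j$ is a probability measure on $(0,r_j]$, and its restriction to $(0,r_j)$ is a constant multiple of $dr/p_j$. Moreover,
\begin{equation}\label{eq:action}
\int_0^{r_j}p_j\,dr=A_j,\qquad\lim_{h\to0}\int_0^\infty\frac{(\varphi_j^h)^2}r\,dr=\int\frac{d\omega_j}r .
\end{equation}
\end{lemma}

\begin{proof}
We write $\varphi=\varphi_j^h$ and $q_h=Z_j^h/r+e_j^h-h^2\ell_j(\ell_j+1)/r^2$, so that $h^2\varphi''=-q_h\varphi$. We also put $q=K_j/r$. The equation implies
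\begin{equation}\label{eq:weak}
q_h\varphi^2\geq-\frac{h^2}2(\varphi^2)'',\qquad\int(2f'q_h+fq_h')\varphi^2=-\frac{h^2}2\int f'''\varphi^2
\end{equation}
for $f\in C_c^\infty([0,\infty))$ with $f(0)=0$. By the first relation, $\omega_j$ vanishes on $(r_j,\infty)$. That relation also shows that no mass escapes to infinity, since $q_h\leq-\eps/2$ for $r\geq2Z/\eps$. Thus $\omega_j$ is a probability measure, and $Z_j$ is given by \eqref{eq:Hj} with $\nu_k\omega_k$ in place of $\rho_k$.

By \eqref{eq:Lip} and the second relation in \eqref{eq:weak}, the derivative of $q\omega_j$ is a locally finite measure on $(0,\infty)$. Hence $\omega_j$ has no atom in $(0,r_j)$. From \eqref{eq:g} it follows that $(Z_j^h)'\to Z_j'$ locally uniformly on $(0,\infty)\setminus\{r_1,r_2\}$. These derivatives are uniformly bounded, so we can pass to the limit in \eqref{eq:weak} for $f$ supported in $(0,r_j)$. We get $2(q\omega_j)'=q'\omega_j$ on this interval, which means that $p_j\omega_j$ is constant there.

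Next we take $f(r)=r\zeta(r/a)$, where $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For small $a$ and $r\leq a$ we have
\[
2f'q_h+fq_h'=\frac{Z_j^h}r+(Z_j^h)'+2e_j^h\geq\frac Z{2r}.
\]
Therefore
\[
\limsup_{h\to0}\int_0^a\frac{\varphi^2}r\,dr\leq\frac Ca\,\omega_j([a,2a])=O(\sqrt a).
\]
This proves that $\omega_j(\{0\})=0$, as well as the second formula in \eqref{eq:action}.

The first formula follows by counting the zeros of $\varphi$ with Sturm's comparison theorem. The number of zeros in $[a,r_j-a]$, multiplied by $\pi h$, converges to $\int_a^{r_j-a}p_j$. There are $O(1+\sqrt a/h)$ zeros in $(0,a)$ and in $(r_j-a,r_j+a)$, and at most one beyond $r_j+a$. We let $h\to0$ and then $a\to0$.
\end{proof}

\subsection*{Step 3. A Priori Bounds}
On $(0,r_j)$ the density of $\omega_j$ is $\sqrt r$ times a non-decreasing function. Hence
\begin{equation}\label{eq:dom}
\omega_j((0,r])\leq(r/r_j)^{3/2}\qquad\text{for }r\leq r_j .
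\end{equation}
Since $A_j\leq2\sqrt{Zr_j}$, we have $r_j\geq1/4$, and so $\int r^{-1}d\omega_j\leq3/r_j\leq12$. By \eqref{eq:action},
\begin{equation}\label{eq:nu}
\nu_j^h=\chi(e_j^h)\qquad\text{for small }h .
\end{equation}

We claim that
\begin{equation}\label{eq:Nprime}
\nu_1M_1+\nu_2M_2\geq Z-1 .
\end{equation}
Otherwise $Z_j\geq1$, and \eqref{eq:action} gives $A_j\geq\pi/(2\sqrt{|e_j|})$. Then $e_j<-2\eps$ and $\nu_1=\nu_2=1$, which contradicts $N\geq Z$. Since $N-Z\leq\log Z$, we deduce from \eqref{eq:Nprime} that $\nu_1,\nu_2\geq1/2$.

For $r<r_k$, the bounds \eqref{eq:g} and \eqref{eq:dom} now give $-K_j'(r)\geq M_k(1-r/r_k)/(6r_k)$. After integration,
\begin{equation}\label{eq:edge}
K_j(r)\geq K_j(r_k)+\frac{M_k}{12}\Big(1-\frac r{r_k}\Big)^2\qquad\text{for }r\leq r_k\text{ and }j,k\in\{1,2\}.
\end{equation}
The case $j=k=1$ yields $A_1\geq c\sqrt{Zr_1}$. Hence $1/4\leq r_1\leq C$, and
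\begin{equation}\label{eq:I}
I:=\int_0^{r_1}\Big(1+\frac{M_1}{12}\Big(1-\frac r{r_1}\Big)^2\Big)^{-1/2}\frac{dr}{\sqrt r}\leq C\,\frac{\log Z}{\sqrt Z}.
\end{equation}

We set $\beta:=K_2(r_1)$. The functions $Z_1$ and $Z_2$ differ only through the exchange terms. By \eqref{eq:ci} we thus have $|Z_1-Z_2|\leq S:=C\log Z$, and consequently
\begin{equation}\label{eq:beta}
|\beta-(e_2-e_1)r_1|\leq S,\qquad\Big|K_2(r)-K_1(r)-\frac{\beta r}{r_1}\Big|\leq2S\quad\text{for }r\leq r_1 .
\end{equation}
We will use this together with the following consequence of \eqref{eq:edge}, valid for $B\geq1$:
\begin{equation}\label{eq:B}
\int_0^{r_1}\Big(\sqrt{K_1+B}-\sqrt{(K_1-B)_+}\Big)\frac{dr}{\sqrt r}\leq\int_0^{r_1}\frac{2B}{\sqrt{K_1+B}}\,\frac{dr}{\sqrt r}\leq2BI .
\end{equation}

Let us show that the second shell extends beyond the first. More precisely,
\begin{equation}\label{eq:betalow}
\beta\geq cZ^{1/4}.
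\end{equation}
For this we may assume $\beta\leq Z^{1/3}$. If $\beta>0$, then $r_2>r_1$, and \eqref{eq:edge} with $j=k=2$ gives
\begin{equation}\label{eq:thick}
(1-r_1/r_2)^2\leq12\beta/M_2 .
\end{equation}
In that case $\int_{r_1}^{r_2}p_2\leq C\sqrt\beta\,(r_2-r_1)\leq C\beta Z^{-1/4}$. For either sign of $\beta$, we conclude from \eqref{eq:action}, \eqref{eq:beta} and \eqref{eq:B} that
\[
1=A_2-A_1\leq C\beta_+Z^{-1/4}+2(\beta_++2S)I .
\]
By \eqref{eq:I} this proves \eqref{eq:betalow}. In particular $r_1<r_2$ and, by \eqref{eq:beta}, $e_1<e_2$.

\subsection*{Step 4. The Outer Shell Is Bound}
Assume that $e_2\geq-2\eps$. We show that the second shell is then concentrated in a thin layer, and that this forces $N-Z$ to be large.

For $r>r_1$ the first shell does not contribute to $Z_2'$. Hence $|K_2'|\leq M_2/r+2\eps\leq CM_2$ there, by \eqref{eq:g}. It follows that
\begin{equation}\label{eq:layer}
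\beta/2\leq K_2\leq\beta\qquad\text{on }[r_1,r_1+c\beta/M_2].
\end{equation}
This interval has bounded length, because $\beta\leq Z-\nu_1M_1\leq M_2+1$ by \eqref{eq:Nprime}. On $(0,r_1)$ we have $K_2\geq K_1-2S$. Therefore
\[
1=A_2-A_1\geq c\,\beta^{3/2}/M_2-4SI .
\]
This gives $\beta\leq CZ^{1/3}$, and \eqref{eq:thick} becomes
\begin{equation}\label{eq:thin}
r_1/r_2\geq1-CZ^{-1/12}.
\end{equation}

Next we compare the times spent on the two sides of $r_1$. We use \eqref{eq:edge} with $(j,k)=(2,1)$ inside, and \eqref{eq:layer} and \eqref{eq:betalow} outside. This gives
\[
\int_0^{r_1}\frac{dr}{p_2}\leq r_1I\leq C\frac{\log Z}{\sqrt Z},\qquad\int_{r_1}^{r_2}\frac{dr}{p_2}\geq c\frac{\sqrt\beta}{M_2}\geq cZ^{-3/8}.
\]
For large $Z$ the second time is the longer one. By Lemma~\ref{lem:limit}, $\omega_2([r_1,r_2])\geq1/2$.

Both shells lie in $(0,r_2]$. The equation $K_2(r_2)=0$ therefore reads
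\[
\nu_1M_1+\nu_2M_2-Z=\nu_2\int w_2(r_2/s)\,d\omega_2(s)+e_2r_2 .
\]
Using \eqref{eq:ci} and \eqref{eq:thin}, we obtain
\[
N-Z\geq c\sum_{i=0}^{\ell_2}\frac{(1-CZ^{-1/12})^{2i}}{i+1}-C\eps\geq c_*\log Z
\]
with a universal constant $c_*\in(0,1)$.

Consequently, if $N\leq Z+\frac12c_*\log Z$, then $e_1<e_2<-2\eps$. By \eqref{eq:nu} we have $\nu_1^h=\nu_2^h=1$ for all small $h$ in our sequence. The fixed points then solve \eqref{eq:system} with negative eigenvalues. Their numbers of nodes tend to infinity, so they give infinitely many different states. This proves Theorem~\ref{thm:lower}.\qed

\section{A Virial Inequality with a Solution-Dependent Weight}\label{sec:virial}

For a vector field $Y$ we write $D_Y=2Y\cdot\nabla+\dv Y$. Let $\gh$ be a separable Hilbert space, and let $\psi$ be a bounded continuous function of $t$ with values in $H^1(\R^3;\gh)$. We assume that
\[
i\partial_t\psi=-\Delta\psi+F,\qquad F\in L^\infty_tL^2_x .
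\]
Given $\eta>0$, we define
\[
m(t,r)=\eta+\int_{|x|>r}|\psi(t,x)|^2dx,\qquad y=-\log m,\qquad k=\partial_ry\geq0 .
\]
Let $\Gamma(r,y)=\Gamma_0(r)-y\Gamma_1(r)$, where $\Gamma_0,\Gamma_1$ are smooth on $[0,\infty)$, vanish at $0$, and are constant for large $r$. Subscripts $r$ and $y$ denote partial derivatives, evaluated at $(r,y(t,r))$. Our weight and virial quantity are
\[
f=\frac{\Gamma(r,y)}m,\qquad Y=f(t,|x|)\frac x{|x|},\qquad A(t)=2\Im\int_{\R^3}\langle\psi,Y\cdot\nabla\psi\rangle_\gh\,dx .
\]

\begin{lemma}[Nonlinear virial inequality]\label{lem:virial}
Assume that $\Gamma$, $\Gamma_r$ and $\Gamma+\Gamma_y$ are non-negative at all points $(r,\tilde y)$ with $\tilde y\leq y(t,r)+1$. Then, in the sense of distributions,
\[
\frac{dA}{dt}\geq\int_0^\infty P\,dr+2\Re\langle F,D_Y\psi\rangle-C_*\big\|\Im\langle\psi,F\rangle_\gh\big\|_{L^1(\R^3)},
\]
where
\begin{equation}\label{eq:P}
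P=-\frac13\Gamma_yk^4-\frac13(\Gamma_r+5\Gamma_{ry})k^3-(\Gamma_{rr}+2\Gamma_{rry})k^2-\Gamma_{rrr}k .
\end{equation}
The constant $C_*$ depends only on $\Gamma$, $\eta$ and $\sup_t\|\psi\|_{H^1}$. It also bounds $|A|$ and $\|D_Y\psi\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $v(r)=r\psi(r\,\cdot)\in L^2(S^2;\gh)$, and denote total derivatives in $r$ by a prime. Then $v\in H^1_0(0,\infty)$. We put
\[
n=\|v\|^2=km,\qquad J=2\Im\langle v,v'\rangle,\qquad\tau=\|v'\|^2 .
\]
The map $\psi\mapsto n$ is continuous from $H^1$ to $L^1\cap L^\infty$, and bounded on bounded sets. The same is then true of $\psi\mapsto Y\in W^{1,\infty}$. This gives the last statement. It also shows that all terms of the time-integrated inequality converge when $\psi$ and $F$ are mollified in $x$. We may thus assume that $\psi$ is smooth in $x$.

Let $\alpha=\Gamma_r$ and $\beta=\Gamma+\Gamma_y$. Then
\[
f'=\frac{\alpha+\beta k}m,\qquad\partial_tf=-\frac\beta{m^2}\,\partial_tm,\qquad\partial_tm=J+2\int_{|x|>r}\Im\langle\psi,F\rangle_\gh\,dx .
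\]
Since $A=\int fJ\,dr$, we have
\[
\frac{dA}{dt}=2\Re\langle-\Delta\psi+F,D_Y\psi\rangle+\int_0^\infty J\,\partial_tf\,dr .
\]
The operator $D_Y$ acts on $v$ as $2f\partial_r+f'$. With $\nabla^\perp$ the angular part of the gradient, an integration by parts gives
\[
2\Re\langle-\Delta\psi,D_Y\psi\rangle=\int_0^\infty f'(4\tau-n'')\,dr+4\int_{\R^3}\frac f{|x|}|\nabla^\perp\psi|^2dx .
\]
The last term is non-negative. It remains to bound from below
\[
\mathcal K:=\int_0^\infty\Big(\frac\alpha m(4\tau-n'')+\frac\beta{m^2}(4n\tau-J^2-nn'')\Big)dr .
\]
We have $4\tau\geq-2kn'-k^2n$, because $\|2v'+kv\|^2\geq0$. We also have $4n\tau-J^2\geq(n')^2$, by the Cauchy--Schwarz inequality. We insert $n'=m(k'-k^2)$ and $n''=m(k''-3kk'+k^3)$, and find
\[
\mathcal K\geq\int_0^\infty\Big(\alpha(kk'-k'')+\beta\big(2(k')^2+k^2k'-(kk')'\big)\Big)dr .
\]
Dropping $2\beta(k')^2$ and integrating by parts, with $y'=k$ and $\Gamma_{yy}=0$, we get
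\[
\mathcal K\geq\int_0^\infty\Big(\Gamma_{rr}+2(\Gamma_r+\Gamma_{ry})k+(\Gamma+2\Gamma_y)k^2\Big)k'\,dr .
\]
Finally, $\int\Phi\,k^jk'\,dr=-\frac1{j+1}\int(\Phi_r+k\Phi_y)k^{j+1}dr$ for each of the three coefficients $\Phi(r,y)$. This gives $\mathcal K\geq\int P\,dr$. There are no boundary terms, since $k$ and $k'$ vanish at $0$ and at infinity.
\end{proof}

We now turn to a solution of \eqref{eq:HF}. We write $\gamma(t)=\sum_j|u_j(t)\rangle\langle u_j(t)|$ with $i\partial_tu_j=H_\gamma u_j$, and we regard $u=(u_j)$ as a function with values in $\ell^2\otimes\C^2$. Then $\rho:=\rho_\gamma=|u|^2$. Let $V_\gamma=H_\gamma+\Delta$. By Hardy's inequality, $V_\gamma u$ is bounded in $L^2$. The pointwise scalar product $\langle u,V_\gamma u\rangle(x)$ is real. For every bounded Lipschitz vector field $Y$, an integration by parts gives, as in \cite[Sec.~4.1]{LL},
\begin{equation}\label{eq:force}
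\begin{split}
\Re\langle V_\gamma u,D_Yu\rangle={}&-Z\int\frac{Y(x)\cdot x}{|x|^3}\rho(x)\,dx\\
&+\iint\frac{Y(x)\cdot(x-x')}{|x-x'|^3}\big(\rho(x)\rho(x')-|\gamma(x,x')|^2\big)dx\,dx' .
\end{split}
\end{equation}
Because $0\leq\gamma\leq1$, we have
\begin{equation}\label{eq:hole}
|\gamma(x,x')|^2\leq\rho(x)\rho(x'),\qquad\int|\gamma(x,x')|^2dx'\leq\rho(x).
\end{equation}

We fix two smooth cutoff functions. The first is $\zeta_R(x)=\zeta(|x|/R)$, where $0\leq\zeta\leq1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. The second is $\varrho_R(r)=R\varrho(r/R)$, where $\varrho$ is concave, $\varrho(r)=r$ on $[0,2]$, and $\varrho$ is constant on $[4,\infty)$. The next lemma does not require any symmetry.

\begin{lemma}[Localized virial theorem]\label{lem:B}
Let $R\geq1$, $\gamma_R=\zeta_R\gamma\zeta_R$ and $B(t)=2\Im\int\varrho_R(|x|)\langle u,\partial_ru\rangle\,dx$. Then $B$ is bounded in time and
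\[
\frac{dB}{dt}\geq2\tr(-\Delta)\gamma_R+2\cE_Z(\gamma_R)-\frac{CN(1+Z)}R .
\]
\end{lemma}

\begin{proof}
The field $Y=\varrho_R(|x|)x/|x|$ is the gradient of a convex function, and it equals $x$ for $|x|\leq2R$. Moreover $|\Delta\dv Y|\leq CR^{-2}$. In the usual virial identity, the kinetic part of $dB/dt$ is therefore at least
\[
4\int_{|x|\leq2R}|\nabla u|^2-CNR^{-2}\geq4\tr(-\Delta)\gamma_R-CNR^{-2}.
\]
The remaining part is twice \eqref{eq:force}. Its nuclear term is at least $-2Z\int\zeta_R^2\rho/|x|-2ZN/R$. After symmetrization, its interaction term has the kernel
\[
\frac{(Y(x)-Y(x'))\cdot(x-x')}{|x-x'|^3}\geq\frac{\zeta_R(x)^2\zeta_R(x')^2}{|x-x'|},
\]
which is integrated against a non-negative function by \eqref{eq:hole}. Adding the three bounds gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $M\geq Z$ be larger than a suitable universal constant, and put
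\[
b=M^{7/9},\qquad r_0=M^{-1/3},\qquad L_0=\sqrt{br_0}=M^{2/9}.
\]
We use three large integers $R,R',\Lambda$ with $2R\leq R'\leq\Lambda$. They will be sent to infinity in the order $\Lambda,R',R$. Terms written $O(1/\Lambda)$ are uniform in time, but may depend on $M,R,R'$ and on the solution. We define
\[
Q(t,r)=\int_{|x|\leq r}\rho,\qquad\mu(t,r)=\int_{|x|>r}\zeta_\Lambda^2\rho,\qquad N_\Lambda(t)=\mu(t,0).
\]
By the continuity equation, $dN_\Lambda/dt=O(1/\Lambda)$.

\subsection*{Step 1. The Weight and the Fictitious Orbital}
Take a smooth function $0\leq\xi\leq1$ which is supported in $[r_0,2R]$, equals $1$ on $[2r_0,R]$, and satisfies $|\xi^{(j)}|\leq Cr^{-j}$ for $j\leq3$. We define $L$ by
\[
L'(r)=\tfrac12\,\xi(r)^2\sqrt{b/r},\qquad L(r)=\sqrt{br}\quad\text{on }[2r_0,R].
\]
Then $L$ is constant on $[0,r_0]$ and on $[2R,\infty)$, and it is comparable to $\sqrt{br}$ in between. We have $L_0\leq L(0)\leq2L_0$ and $0\leq rL'\leq L$.

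The fictitious orbital is
\[
u_*(x)=\frac{v_*(|x|)}{\sqrt{4\pi}\,|x|},\qquad v_*=\sqrt{L'}\,e^{-L/2}\in C_c^\infty(0,\infty).
\]
We apply Lemma~\ref{lem:virial} with $\eta=e^{-L(2R)}$ and
\[
\psi=\Big(\frac{\zeta_\Lambda u}{\sqrt{2M}},\,u_*\Big),\qquad F=\Big(\frac{\zeta_\Lambda V_\gamma u+[\Delta,\zeta_\Lambda]u}{\sqrt{2M}},\,\Delta u_*\Big),\qquad\Gamma=\varrho_{R'}^2\,\frac{2L-y}{L^2}.
\]
With these choices,
\[
m=\frac\mu{2M}+e^{-L},\qquad\text{so that}\quad y\leq L .
\]
Write $z=y/L$. For $r\leq2R$ we have
\begin{equation}\label{eq:Gr}
\Gamma_r=\frac rL\Big(2(2-z)-2(1-z)\frac{rL'}L\Big),
\end{equation}
and for $r\geq2R$ the function $L$ is constant. It follows that $\Gamma$, $\Gamma_r$ and $\Gamma+\Gamma_y$ are non-negative whenever $y\leq L+1$, as the lemma requires.

The commutator $[\Delta,\zeta_\Lambda]u$ is $O(1/\Lambda)$ in $L^2$, and it is the only part of $F$ that contributes to $\Im\langle\psi,F\rangle_\gh$. The fictitious orbital contributes
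\[
2\int_0^\infty v_*''(2fv_*'+f'v_*)\,dr=\int_0^\infty fG\,dr,
\]
where $G$ is supported in $[r_0,2R]$ and
\begin{equation}\label{eq:G}
G=2(v_*'v_*''-v_*v_*''')=e^{-L}\big(-(L')^2L''+O(L^2r^{-4})\big).
\end{equation}

To express the contribution of $V_\gamma$, we introduce the non-negative quantities
\[
\sigma=-\frac{r\,\partial_r\mu}{MmL},\qquad d\pi=\frac{\varrho_{R'}^2}{r^2}(2-z)\,\sigma\,\frac{dr}r=-\frac{f\,\partial_r\mu}{Mr^2}\,dr,\qquad W=\int_0^\infty d\pi .
\]
We also need the net charge felt by an electron at a point $x$ with $|x|=r$ and $\rho(x)>0$:
\[
q(r)=Q(r)-Z-r\int\frac{x\cdot(x-x')}{|x-x'|^3}\,\frac{|\gamma(x,x')|^2}{\rho(x)}\,dx' .
\]
We have $\zeta_\Lambda D_Y\zeta_\Lambda=D_{\zeta_\Lambda^2Y}$. Thus \eqref{eq:force} and Newton's theorem give
\begin{equation}\label{eq:start}
\frac{dA}{dt}\geq\int_0^\infty(P+fG)\,dr+\int_0^\infty q\,d\pi-O(1/\Lambda).
\end{equation}

In Steps 2--4 we estimate the right side at a time when
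\begin{equation}\label{eq:window}
M/2\leq N_\Lambda(t)\leq M .
\end{equation}
Then $m\leq1$, and so $0\leq z\leq1$. We use the notation
\[
s=\frac{e^{-L}}m\in(0,1],\qquad \Sigma=\int_0^{2R}\sigma^4\,\frac{dr}r,\qquad U=\int_{|x|\leq r_0}\frac{\rho(x)}{|x|}\,dx .
\]

\subsection*{Step 2. The Kinetic Terms}
We claim that
\begin{equation}\label{eq:kin}
\int_0^\infty(P+fG)\,dr\geq cb\,\Sigma-CbW-Cb-C\frac{L_0^2}MU .
\end{equation}
Let $\kappa=2rk/L=\sigma+2srL'/L$. For $j\leq3$ we have $|\partial_r^j\Gamma|+L|\partial_r^j\Gamma_y|\leq C\varrho_{R'}^2/(Lr^j)$. Hence \eqref{eq:P} becomes
\begin{equation}\label{eq:rP}
rP=\frac{\varrho_{R'}^2}{r^2}\,\frac{L^2}{48r}\left(\kappa^4-2\lambda\kappa^3+O\Big(\frac{\kappa+\kappa^3}L\Big)\right),\qquad\lambda=\frac{rL\Gamma_r}{\varrho_{R'}^2},
\end{equation}
with $|\lambda|\leq C$. We distinguish four regions.

\emph{The region $2r_0\leq r\leq R$.} Here $L^2/r=b$ and $\kappa=\sigma+s$, and \eqref{eq:Gr} gives $\lambda=3-z$. Moreover $-(L')^2L''=L^3/(16r^4)$. From \eqref{eq:G} and \eqref{eq:rP} we get
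\[
r(P+fG)=\frac b{48}\left(\kappa^4-2(3-z)\kappa^3+3(2-z)s+O\Big(\frac{1+\sigma^3}L\Big)\right).
\]
At $\sigma=0$, the sum of the first three terms in the parenthesis is
\[
s(1-s)(3+3s-s^2)+(1-z)(3s-2s^3)\geq0 .
\]
This is the cancellation for which $u_*$ was introduced. Since $\kappa^4\geq s^4+\sigma^4$ and $\kappa^3\leq s^3+C(\sigma+\sigma^3)$, we obtain
\[
r(P+fG)\geq b\,(c\sigma^4-C\sigma-C/L).
\]
The last term is harmless, because $\int_{2r_0}^R(rL)^{-1}dr\leq C$ uniformly in $R$.

\emph{The intervals $[r_0,2r_0]$ and $[R,2R]$.} Here $L^2/r$ is comparable to $b$, $\sigma\leq\kappa\leq\sigma+2$, and $|rfG|\leq Cb$. Thus $r(P+fG)\geq b(c\sigma^4-C)$. These intervals have bounded measure for $dr/r$.

\emph{The region $r\geq2R$.} Here $G=0$, $\kappa=\sigma$ and $L^2/r\leq b$. Thus $P\,dr\geq-Cb\,d\pi$.

\emph{The region $r\leq r_0$.} Here $G=0$, $\kappa=\sigma$ and $L^2/r\geq b$. Thus
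\[
P\geq cb\,\sigma^4/r-CL_0\,k/r .
\]
Where $Q(r)\leq M/4$, we have $m\geq1/8$ and $k\leq4\partial_rQ/M$. Where $Q(r)>M/4$, we have $1/r\leq4U/M$. Since $\int_0^{r_0}k\,dr\leq L(0)$, it follows that $\int_0^{r_0}k\,r^{-1}dr\leq CL_0U/M$.

Adding the four contributions proves \eqref{eq:kin}.

\subsection*{Step 3. The Force and the Exchange Term}
Let $\delta=b^{-1/2}$. By the second bound in \eqref{eq:hole}, the points with $|x-x'|\geq\delta r$ contribute at most $\delta^{-2}=b$ to the exchange term in $q(r)$. For the other points we use the first bound in \eqref{eq:hole}, and we average over the sphere $|x'|=r'$. We have
\[
2x\cdot(x-x')=r^2-r'^2+|x-x'|^2 .
\]
The spherical averages of $|r^2-r'^2|\,|x-x'|^{-3}$ and of $|x-x'|^{-1}$ are both equal to $1/\max(r,r')$. The average of $r|x\cdot(x-x')|\,|x-x'|^{-3}$ is therefore at most $1$. This gives
\[
q(r)\geq Q(r)-Z-b-\big(Q(r+\delta r)-Q(r-\delta r)\big).
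\]
For $r\leq\Lambda/2$ we deduce that
\begin{equation}\label{eq:q}
q(r)\geq N_\Lambda-Z-b-2\mu(r-\delta r).
\end{equation}
For larger $r$ the same bound holds up to an error $2N$, and $\pi([\Lambda/2,\infty))=O(1/\Lambda)$.

We have to integrate the last term in \eqref{eq:q}. On $[2R,\infty)$ we have $d\pi\leq4k\,dr/L$, so this region has $\pi$-measure at most $4$. It contributes at most $4\mu(R)$ to $\int\mu(r-\delta r)\,d\pi$. On $[0,2R]$ we use the layer cake representation. For $0<\nu<N_\Lambda$, let $r_\nu=\sup\{r:\mu(r)>\nu\}$. Since $d\pi\leq-4L_0^{-1}\mu^{-1}\partial_r\mu\,dr$, we have
\[
\pi([0,r_\nu])\leq\frac4{L_0}\log\frac{N_\Lambda}\nu .
\]
By H\"older's inequality,
\[
\pi\big([r_\nu,r_\nu/(1-\delta)]\cap[0,2R]\big)\leq C\delta^{3/4}\Sigma^{1/4}.
\]
Integration over $\nu$ yields
\[
\int_0^{2R}\mu(r-\delta r)\,d\pi\leq\frac{4M}{L_0}+CM\delta^{3/4}\Sigma^{1/4}\leq Cb\,(1+\Sigma^{1/4}).
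\]
Here we used that $M/L_0=b$ and $M\delta^{3/4}=M^{17/24}\leq b$. The term $\Sigma^{1/4}$ is absorbed by the positive term in \eqref{eq:kin}. We conclude from \eqref{eq:start} that, with a universal constant $C_0$,
\begin{equation}\label{eq:Aprime}
\frac{dA}{dt}\geq(N_\Lambda-Z-C_0b)W-C_0b-C_0\frac{L_0^2}MU-C_0\mu(R)-O(1/\Lambda).
\end{equation}

\subsection*{Step 4. The Total Weight and the Pauli Principle}
We first show that
\begin{equation}\label{eq:W}
W\geq\frac12\Big(1-\frac{\mu(R')}\eta\Big).
\end{equation}
We may assume $\mu(R')\leq\eta$. Then $m(R')\leq2\eta$, and so $z(R')>1/2$. On the other hand, $z(0)\leq(\log4)/L_0$ by \eqref{eq:window}. Let $r_*<R'$ be the first radius at which $z=1/2$. On $[0,r_*]$ we have $s\leq e^{-L/2}$, and therefore
\[
z'\leq\frac kL\leq\frac\sigma{2r}+L'e^{-L/2}.
\]
Since $L_0$ is large, integration gives $\int_0^{r_*}\sigma\,dr/r\geq1/2$. This proves \eqref{eq:W}.

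Next we remove the term containing $U$. We have $0\leq\gamma_R\leq1$ and $\tr\gamma_R\leq M$. Summing the lowest hydrogen eigenvalues, we find
\[
\tr\Big(-4\Delta-\frac{3M}{|x|}\Big)\gamma_R\geq-CM^{7/3}.
\]
The interaction energy is non-negative and $Z\leq M$. Hence Lemma~\ref{lem:B} gives
\[
\frac{dB}{dt}\geq MU-CM^{7/3}-\frac{CN(1+Z)}R .
\]
We set $\cA=A+C_0L_0^2M^{-2}B$ and note that $L_0^2M^{1/3}=b$. Then \eqref{eq:Aprime} becomes
\begin{equation}\label{eq:cA}
\frac{d\cA}{dt}\geq(N_\Lambda-Z-C_0b)W-C_1b-C_0\mu(R)-\frac{CN(1+Z)}R-O(1/\Lambda),
\end{equation}
with a universal constant $C_1$.

\subsection*{Step 5. Averaging in Time}
Consider the open interval
\[
I_M=\Big(\max\big\{M/2,\ Z+(C_0+2C_1+2)M^{7/9}\big\},\ M\Big).
\]
When $N_\Lambda(t)\in I_M$, the estimates \eqref{eq:W} and \eqref{eq:cA} give
\begin{equation}\label{eq:final}
\frac{d\cA}{dt}\geq b-\frac{Cb}\eta\,\mu(t,R')-C\mu(t,R)-\frac{CN(1+Z)}R-O(1/\Lambda).
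\end{equation}

Fix $r>0$, and take $T_n\to\infty$ along which the average in \eqref{eq:upper} tends to its upper limit. We write $\langle\cdot\rangle_n$ for the average over $[0,T_n]$. After passing to a subsequence, $\langle Q(\cdot,j)\rangle_n$ has a limit $\overline Q(j)$ for every integer $j$. This limit is non-decreasing in $j$ and bounded by $N$. Hence $\epsilon_j:=\sup\overline Q-\overline Q(j)$ tends to zero, and $\limsup_n\langle\mu(\cdot,j)\rangle_n\leq\epsilon_j$ for every $\Lambda$.

Let $0\leq\theta\in C_c^1(I_M)$. We multiply \eqref{eq:final} by $\theta(N_\Lambda(t))$ and average in time. The function $\cA$ is bounded uniformly in $t$ and $\Lambda$, and $dN_\Lambda/dt=O(1/\Lambda)$. After an integration by parts, the left side is thus $O(1/\Lambda)$ in the limit $n\to\infty$. We obtain
\[
b\,\limsup_{\Lambda\to\infty}\limsup_{n\to\infty}\langle\theta(N_\Lambda)\rangle_n\leq C\|\theta\|_\infty\Big(\frac b\eta\,\epsilon_{R'}+\epsilon_R+\frac{N(1+Z)}R\Big).
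\]
The number $\eta$ does not depend on $R'$. Letting $R'\to\infty$ and then $R\to\infty$, we see that the left side vanishes.

If $C_2$ is a large universal constant, every $a\geq Z+C_2Z^{7/9}$ belongs to $I_M$ for $M=3a/2$, and this $M$ is admissible. By compactness, the indicator function of $[Z+C_2Z^{7/9},N]$ is bounded by a finite sum of functions $\theta$ as above. Since $Q(t,r)\leq N_\Lambda(t)\leq N$ for $\Lambda\geq r$, we conclude that
\[
\lim_{n\to\infty}\big\langle(Q(\cdot,r)-Z-C_2Z^{7/9})_+\big\rangle_n=0 .
\]
This proves Theorem~\ref{thm:upper}.\qed

\section{Extension: The Local Kinetic Energy}\label{sec:kinetic}

Besides \eqref{eq:HF}, we consider here the Hartree equation
\begin{equation}\label{eq:Hartree}
i\partial_tu=\Big(-\Delta-\frac Z{|x|}+|u|^2*\frac1{|x|}\Big)u,\qquad u(0)\in H^1(\R^3).
\end{equation}
Let $E^{\rm H}(Z)$ and $E^{\rm HF}(Z)$ be the infima of the Hartree and Hartree--Fock energies over all states, with no constraint on the mass. In the Hartree--Fock case, $|\nabla u|^2=\sum_j|\nabla u_j|^2$ is the kinetic energy density.

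\begin{theorem}[Local kinetic energy]\label{thm:kinetic}
Let $Z>0$. Every solution of \eqref{eq:Hartree}, radial or not, satisfies
\[
\limsup_{T\to\infty}\frac1T\int_0^Tdt\int_{|x|\leq r}|\nabla u(t,x)|^2dx\leq-E^{\rm H}(Z)\qquad\text{for all }r>0 .
\]
The right side is the largest kinetic energy of a stationary state of \eqref{eq:Hartree}. The same inequality holds for all solutions of \eqref{eq:HF}, with $E^{\rm HF}(Z)$ in place of $E^{\rm H}(Z)$.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:B} we take $R\geq r$ and use $\cE_Z(\gamma_R)\geq E^{\rm HF}(Z)$. Averaging in time and letting $R\to\infty$ gives the Hartree--Fock bound. The proof of that lemma applies to \eqref{eq:Hartree} as well, with $\zeta_Ru$ in place of $\gamma_R$ and without the exchange term. This gives the Hartree bound.

Applied to a stationary state, the bound says that $\int|\nabla u|^2\leq-E^{\rm H}(Z)$. The infimum $E^{\rm H}(Z)$ is attained \cite{BBL,Lieb81}. A minimizer is stationary, and its minimality under dilations gives $\int|\nabla u|^2=-E^{\rm H}(Z)$.
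\end{proof}

The pointwise-in-time version of this bound, and the sharp bound on the local mass for \eqref{eq:Hartree}, are both conjectured in \cite[Conj.~2]{LL}. They are not settled here.

\end{document}
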